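\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm,thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[bookmarks=false,hidelinks]{hyperref}
\def\ex{\mathrm{ex}}
\def\E{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the Beke--Janzer theorem on odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A well-known conjecture of Erd\H os, now a theorem, states that triangle-free graphs on $n$ vertices have at most $(n/5)^5$ pentagons. Building on work of Grzesik and Kielak, Beke and Janzer established an exact analogue for longer cycles: if $k\geq 7$ is odd and $n$ is large, then the $C_{k-2}$-free graphs on $n$ vertices with the most $k$-cycles are the balanced blow-ups of $C_k$. We give a short, elementary and self-contained proof of their theorem. It needs neither the Graph Removal Lemma nor an analysis of graphs that are close to a blow-up. It also gives the explicit threshold $n\geq 8k^{k+1}$ and a stability result with linear dependence.
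\end{abstract}

\section{Introduction}

Many problems in Extremal Graph Theory ask how many copies of a graph $T$ can appear in an $n$-vertex graph which has no subgraph isomorphic to $H$. The answer is denoted by $\ex(n,T,H)$ and is called the \emph{generalized Tur\'an number}; the choice $T=K_2$ gives the classical Tur\'an problem. Results of this type go back to the work of Zykov \cite{Zyk49} on cliques, and a general theory was started by Alon and Shikhelman \cite{AS16}. We refer to Gerbner and Palmer \cite{GP25} for a survey.

The case of two odd cycles has received particular attention. Here the natural constructions are blow-ups. A \emph{blow-up} of $C_k$ is a graph whose vertex set is split into (possibly empty) classes $U_0,\dots,U_{k-1}$, two vertices being adjacent exactly when their classes are cyclically consecutive. It is \emph{balanced} if no two class sizes differ by more than one. Motivated by the balanced blow-up of $C_5$, Erd\H os \cite{Erd84} conjectured that $\ex(n,C_5,C_3)\leq (n/5)^5$. Gy\H ori \cite{Gyo89} came within a factor of $1.03$, and flag algebra proofs of the conjecture were found by Grzesik \cite{Grz12} and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov \cite{HHKNR13}. Lidick\'y and Pfender \cite{LP18} later described the extremal graphs for every $n$.

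For odd $k\geq 7$, Grzesik and Kielak \cite{GK22} obtained the bound $(n/k)^k$ on the number of $k$-cycles when \emph{all} shorter odd cycles are forbidden. Their argument adapts a sampling method which Kr\'al', Norin and Volec \cite{KNV19} had used for the inducibility problem of Pippenger and Golumbic \cite{PG75}. By the Graph Removal Lemma, their bound determines $\ex(n,C_k,C_{k-2})$ asymptotically; see Gerbner \cite{Ger26} for an extension to other forbidden graphs. The exact result is due to Beke and Janzer \cite{BJ24}. Our purpose is to give a simpler proof of it, which we state with the threshold that this proof provides.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $k\geq 7$ be odd and let $n\geq 8k^{k+1}$. Every $n$-vertex $C_{k-2}$-free graph with $\ex(n,C_k,C_{k-2})$ cycles of length $k$ is a balanced blow-up of $C_k$. Consequently, $\ex(n,C_k,C_{k-2})\leq (n/k)^k$.
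\end{restatable}

The only earlier proof that we know of is the one in \cite{BJ24}. It removes the short odd cycles using the Graph Removal Lemma and extracts an approximate blow-up from the argument of Grzesik and Kielak. It then passes to subsets with large minimum degree, transfers the structure back to the original graph by embedding cycles, and finally treats the remaining vertices. We replace these steps by one inequality, which applies whether or not the graph is close to extremal.

\begin{theorem}\label{thm:stab}
Let $k\geq 7$ be odd and let $G$ be a $C_{k-2}$-free graph on $n\geq 8k^{k+1}$ vertices. Then there is a set $S\subset V(G)$ such that $G-S$ is a subgraph of a blow-up of $C_k$ and the number of $k$-cycles in $G$ is at most
\[
\left(1-\frac{|S|}{4n}\right)\left(\frac nk\right)^k.
\]
\end{theorem}

A balanced blow-up has $(1-O_k(n^{-2}))(n/k)^k$ cycles of length $k$, so an extremal graph must have $S=\emptyset$, and Theorem \ref{thm:main} follows easily.

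The main new point is the way in which short odd cycles are removed. We simply delete \emph{every} edge that lies on one. We show that all of these edges meet $S$, and that at most $2k|S|n^{k-2}$ cycles of length $k$ are lost. This error is proportional to $|S|$, and it vanishes when $S$ is empty.

To count the cycles that remain, we use the method of Grzesik and Kielak. The order in which we expose the vertices and the facts in Lemma \ref{lem:nbrs} are theirs. We shorten the calculation by averaging each step separately, which removes their case analysis and leaves a polynomial in one variable. They also remarked that the slack in their estimate gives an exact result for large $n$ when all shorter odd cycles are forbidden. Beke and Janzer quantified this slack in terms of the number of vertices having two neighbours on a $k$-cycle. Our Lemma \ref{lem:count} is a variant of their bound, and we use their classes $U_i$. No result from these papers is assumed below.

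Section \ref{sec:proofs} contains the proofs of both theorems, and Section \ref{sec:remarks} contains a few remarks and a question.

\section{The proof of Theorem \ref{thm:main} and Theorem \ref{thm:stab}}\label{sec:proofs}

We colour an edge red if it lies on an odd cycle of length less than $k$, and blue otherwise. Lemma \ref{lem:red} limits the number of cycles that use a red edge at a given vertex. Lemma \ref{lem:count} bounds the number of blue $k$-cycles in terms of the degrees along one of them. This cycle determines the set $S$, and Lemma \ref{lem:structure} shows that $S$ meets every red edge and that $G-S$ has the required structure.

\textbf{Notation.} Throughout, $k\geq 7$ is odd, $c(G)$ is the number of $k$-cycles in $G$, and the vertices of a $k$-cycle are indexed modulo $k$. We write $N(v)$ and $d(v)$ for the neighbourhood and the degree of $v$, and $N^2(v)$ for the set of vertices joined to $v$ by a walk of length exactly two. An odd cycle is \emph{short} if its length is less than $k$. We use the standard fact that the edges of a closed walk of odd length $\ell$ contain an odd cycle of length at most $\ell$.

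\subsection{The proof of Theorem \ref{thm:stab}}

\begin{definition}
An edge of a graph $G$ is \emph{red} if it belongs to a short odd cycle of $G$, and \emph{blue} otherwise.
\end{definition}

The blue edges form a graph without short odd cycles. If $G$ is $C_{k-2}$-free, then each red edge lies on an odd cycle of length at most $k-4$. Our first lemma holds because such a cycle cannot be lengthened to a $C_{k-2}$. (A related lengthening argument is used in \cite{BJ24} to count short odd cycles.)

\begin{lemma}\label{lem:red}
Let $G$ be a $C_{k-2}$-free graph on $n$ vertices, let $v\in V(G)$, and let $X$ be the set of vertices joined to $v$ by a red edge. Then $\sum_{x\in X}d(x)\leq 2kn$. In particular, at most $2kn^{k-2}$ cycles of length $k$ use a red edge incident to $v$.
\end{lemma}

\begin{proof}
Let $F$ be the bipartite graph whose sides are disjoint copies of $X$ and $V(G)$, with $x$ joined to $y$ whenever $xy\in E(G)$. It has at most $2n$ vertices and $\sum_{x\in X}d(x)$ edges. Suppose that it has more than $2kn$ edges. Repeatedly deleting vertices of degree at most $k$ then leaves a non-empty subgraph $F'$ with minimum degree greater than $k$.

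Pick a vertex $x$ of $F'$ on the side $X$, and a cycle $Q$ in $G$ of odd length $\ell\leq k-4$ through the edge $vx$. Put $t=k-2-\ell$, which is even and positive. Greedily choose a path $xu_1\dots u_t$ in $F'$ such that $u_1,\dots,u_t$ represent distinct vertices of $G$ outside $Q$. This is possible since, at each step, fewer than $k$ vertices of $G$ have to be avoided. As $t$ is even, $u_t\in X$. Replacing the edge $xv$ of $Q$ by the path $xu_1\dots u_tv$ gives a cycle of length $k-2$ in $G$, a contradiction.

For the last assertion, write such a cycle as $vxy\dots$ with $x\in X$. There are at most $2kn$ choices for the pair $(x,y)$, and at most $n^{k-3}$ choices for the remaining vertices.
\end{proof}

We next count $k$-cycles in graphs without short odd cycles. The following well-known inequality is a form of the chain rule for entropy. Its proof is the sampling argument of \cite{KNV19,GK22}.

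\begin{lemma}\label{lem:sample}
Let $\Omega$ be a non-empty finite set of sequences of length $k$. Suppose that for every $z\in\Omega$ and $1\leq i\leq k$ we are given a finite set $A_i(z)$ which contains $z_i$ and depends only on $z_1,\dots,z_{i-1}$. Then $|\Omega|\leq\prod_{i=1}^k\E|A_i(z)|$, where $z$ is uniformly random in $\Omega$.
\end{lemma}

\begin{proof}
Build a random sequence by choosing its $i$th term uniformly from the set $A_i$ determined by the previous terms, stopping if these terms do not extend to a member of $\Omega$. Each $z\in\Omega$ is produced with probability $\prod_i|A_i(z)|^{-1}$, and these probabilities sum to at most one. The function $(a_1\cdots a_k)^{-1}=\exp(-\sum_i\log a_i)$ is convex for positive $a_1,\dots,a_k$, so Jensen's inequality gives
\[
\frac{1}{|\Omega|}\geq \E\prod_{i=1}^k|A_i(z)|^{-1}\geq\prod_{i=1}^k\big(\E|A_i(z)|\big)^{-1}.\qedhere
\]
\end{proof}

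\begin{lemma}\label{lem:nbrs}
Let $C=v_0v_1\dots v_{k-1}$ be a cycle in a graph without short odd cycles, and let $w$ be any vertex of this graph (possibly on $C$). Then
\begin{itemize}
\item[(i)] $w$ has at most two neighbours on $C$, and if it has two, then they are $v_{i-1}$ and $v_{i+1}$ for some $i$;
\item[(ii)] $w\in N^2(v_i)$ for at most three values of $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r\in\{1,2\}$, and suppose that $t\geq 2$ vertices of $C$ are joined to $w$ by walks of length $r$. They cut $C$ into $t$ arcs. An arc of length $a$ extends through $w$ to a closed walk of length $a+2r$, so every odd arc has length at least $k-2r\geq 3$. In particular, all arcs have length at least two. Since $k$ is odd, some arc is odd, and the other $t-1$ arcs have total length at most $2r$. Hence $t\leq r+1$, and if $r=1$, then the other arc has length exactly two.
\end{proof}

\begin{lemma}\label{lem:count}
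Let $G'$ be an $n$-vertex graph with no short odd cycle and with at least one $k$-cycle. Then $G'$ has a $k$-cycle $C$ such that
\[
c(G')\leq \frac{\sum_{v\in V(C)}d(v)}{2n}\left(\frac nk\right)^k.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of sequences $(v_0,\dots,v_{k-1})$ that form a $k$-cycle in this order, so that $|\Omega|=2k\,c(G')$. For each of them, writing $D=\sum_i d(v_i)$, we have
\begin{align}
\sum_i|N(v_i)\cap N(v_{i-2})|&\leq D/2,\label{eq:common}\\
\sum_i|N(v_i)\setminus N(v_{i-2})|&\leq n,\label{eq:forward}\\
\sum_i|N^2(v_i)\setminus N(v_{i-1})|&\leq 3n-D.\label{eq:jump}
\end{align}
Indeed, by Lemma \ref{lem:nbrs}(i), a vertex counted in (\ref{eq:common}) is counted there once and in $D$ twice, and no vertex is counted twice in (\ref{eq:forward}). For (\ref{eq:jump}), note that $N(v_{i-1})\subset N^2(v_i)$, and that $\sum_i|N^2(v_i)|\leq 3n$ by Lemma \ref{lem:nbrs}(ii).

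Now take a uniformly random member of $\Omega$ and define $q>0$ by $\E D=2qn$. The distribution is invariant under cyclic shifts, so in each of the sums above, including $D$, all $k$ terms have the same expectation. Expose the vertices in the order $v_0,v_1,v_3,v_2,v_4,\dots,v_{k-1}$, using the following sets.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{vertex}&\text{set containing it}&\text{bound on the expected size}\\ \hline
v_0&V(G')&n\\
v_1&N(v_0)&2q\cdot n/k\\
v_3&N^2(v_1)\setminus N(v_0)&(3-2q)\cdot n/k,\ \text{ by (\ref{eq:jump})}\\
v_2&N(v_3)\cap N(v_1)&q\cdot n/k,\ \text{ by (\ref{eq:common})}\\
v_i\ \ (4\leq i\leq k-2)&N(v_{i-1})\setminus N(v_{i-3})&n/k,\ \text{ by (\ref{eq:forward})}\\
v_{k-1}&N(v_0)\cap N(v_{k-2})&q\cdot n/k,\ \text{ by (\ref{eq:common})}
\end{array}
\]
Each vertex lies in the stated set because, by Lemma \ref{lem:nbrs}(i), the cycle has no chord. Each set depends only on vertices exposed earlier. Hence Lemma \ref{lem:sample} gives
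\[
2k\,c(G')\leq 2n\,q^3(3-2q)(n/k)^{k-1}.
\]
Since $1-q^2(3-2q)=(1-q)^2(1+2q)\geq 0$, it follows that $c(G')\leq q(n/k)^k$. It remains to choose a cycle with $D\geq \E D=2qn$.
\end{proof}

Our last lemma takes us from the blue graph back to $G$.

\begin{lemma}\label{lem:structure}
Let $G$ be a $C_{k-2}$-free graph and let $v_0v_1\dots v_{k-1}$ be a blue cycle in $G$. Let $U_i$ be the set of vertices joined by blue edges to both $v_{i-1}$ and $v_{i+1}$. If $x\in U_i$, $y\in U_j$ and $xy\in E(G)$, then $j\equiv i\pm 1\pmod k$ and $xy$ is blue.
\end{lemma}

\begin{proof}
Every closed walk of odd length less than $k$ contains a short odd cycle, and hence a cycle all of whose edges are red. By rotating and reflecting the indices, we may assume that $i=0$ and $j\in\{0,2,4,\dots,k-1\}$.

If $j=0$, consider the closed walk $xv_1yx$. If $2\leq j\leq k-3$, consider the closed walk $xv_1\dots v_{j-1}yx$, which has length $j+1$. In both cases the length is odd and less than $k$, and no edge other than $xy$ can be red. This is a contradiction, so $j=k-1$.

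Now $xv_{k-1}v_0y$ is a blue walk of length three. Suppose that $xy$ is red, and let $Q$ be an odd cycle of length at most $k-4$ through it. Replacing $xy$ in $Q$ by the blue walk gives a closed walk of odd length at most $k-2$. Its red edges all lie on the path $Q-xy$, so they contain no cycle, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $G'$ be the spanning subgraph of $G$ formed by the blue edges. We claim that there is a set $S\subset V(G)$ such that $G-S$ is a subgraph of a blow-up of $C_k$, every red edge meets $S$, and
\begin{equation}\label{eq:blue}
c(G')\leq\left(1-\frac{|S|}{2n}\right)\left(\frac nk\right)^k.
\end{equation}
If $c(G')=0$, then $S=V(G)$ works. Otherwise, let $C$ be the cycle in $G'$ given by Lemma~\ref{lem:count}, define $U_0,\dots,U_{k-1}$ from $C$ as in Lemma \ref{lem:structure}, and let $S=V(G)\setminus\bigcup_iU_i$. Apply Lemma~\ref{lem:nbrs}(i) to $G'$. It shows that the sets $U_i$ are disjoint, that each of their vertices sends two blue edges to $C$, and that each vertex of $S$ sends at most one. So the degrees in $G'$ of the vertices of $C$ sum to at most $2n-|S|$, which gives (\ref{eq:blue}). The other two properties follow from Lemma~\ref{lem:structure}.

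Every $k$-cycle of $G$ that is not in $G'$ uses a red edge incident to a vertex of $S$. Therefore, by Lemma \ref{lem:red} and the assumption $n\geq 8k^{k+1}$,
\[
c(G)-c(G')\leq |S|\cdot 2kn^{k-2}\leq\frac{|S|}{4n}\left(\frac nk\right)^k.
\]
Adding this to (\ref{eq:blue}) proves the theorem.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

A blow-up of $C_k$ becomes bipartite when any one class is deleted, so each of its odd cycles visits every class. Thus a blow-up with classes $U_0,\dots,U_{k-1}$ is $C_{k-2}$-free and has exactly $\prod_i|U_i|$ cycles of length $k$. We can now deduce the main theorem, whose statement we recall.

\mainthm*

\begin{proof}
The classes of a balanced blow-up on $n$ vertices have sizes $(1+\epsilon_i)n/k$, where $\sum_i\epsilon_i=0$ and $|\epsilon_i|\leq k/n\leq 1/2$. As $1+x\geq e^{x-x^2}$ for $|x|\leq 1/2$, and $n>4k^3$, we get
\[
\prod_i(1+\epsilon_i)\geq e^{-k^3/n^2}\geq 1-\frac{k^3}{n^2}>1-\frac{1}{4n}.
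\]
So an extremal graph $G$ has $c(G)>(1-\frac{1}{4n})(n/k)^k$, and the set $S$ given by Theorem \ref{thm:stab} is empty. Hence $c(G)\leq (n/k)^k$, and $G$ is a spanning subgraph of a blow-up of $C_k$, with classes $U_0,\dots,U_{k-1}$ say. The classes are non-empty since $c(G)>0$. Every edge of this blow-up therefore lies on a $k$-cycle, so by extremality $G$ is the whole blow-up. Finally, if $|U_i|\geq|U_j|+2$ for some $i$ and $j$, then moving a vertex from $U_i$ to $U_j$ increases the product of the class sizes. Thus $G$ is balanced.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:stab} is also a stability result. If $n\geq 8k^{k+1}$ and a $C_{k-2}$-free graph on $n$ vertices has at least $(1-\delta)(n/k)^k$ cycles of length $k$, then deleting at most $4\delta n$ vertices leaves a subgraph of a blow-up of $C_k$. For fixed $k$, the linear dependence on $\delta$ cannot be improved. To see this, fix $0<\alpha<1/3$ and take the disjoint union of $\lfloor\alpha n\rfloor$ triangles and a balanced blow-up on the remaining vertices. This graph is $C_{k-2}$-free and has at least $(1-3k\alpha-o(1))(n/k)^k$ cycles of length $k$, but a vertex has to be deleted from each triangle.

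The argument does not extend to pentagons, because Lemma \ref{lem:nbrs}(ii) fails for $k=5$. The Gr\"otzsch graph is triangle-free and has a vertex at distance two from all five vertices of a pentagon.

Some lower bound on $n$ is necessary in Theorem \ref{thm:main}: Beke and Janzer \cite{BJ24} constructed graphs that beat the balanced blow-up whenever $k\leq n\leq 3(k-1)/2$. Our threshold is exponentially large only because the last $k-3$ vertices of a cycle are chosen without restriction in Lemma \ref{lem:red}. This suggests the following.

\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold for all $n\geq k^{A}$, for some absolute constant $A$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS16}
N.~Alon and C.~Shikhelman.
\newblock Many $T$ copies in $H$-free graphs.
\newblock {\em J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{BJ24}
C.~Beke and O.~Janzer.
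\newblock On the generalized Tur\'an problem for odd cycles.
\newblock {\em SIAM J. Discrete Math.}, 38(3):2416--2428, 2024. arXiv:2309.13027.

\bibitem{Erd84}
P.~Erd\H os.
\newblock On some problems in graph theory, combinatorial analysis and combinatorial number theory.
\newblock In {\em Graph Theory and Combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.

\bibitem{Ger26}
D.~Gerbner.
\newblock A note on a very abstract chromatic number and extremal problems.
\newblock arXiv:2603.11773, 2026.

\bibitem{GP25}
D.~Gerbner and C.~Palmer.
\newblock Survey of generalized Tur\'an problems -- counting subgraphs.
\newblock arXiv:2506.03418, 2025.

\bibitem{Grz12}
A.~Grzesik.
\newblock On the maximum number of five-cycles in a triangle-free graph.
\newblock {\em J. Combin. Theory Ser. B}, 102:1061--1066, 2012.

\bibitem{GK22}
A.~Grzesik and B.~Kielak.
\newblock On the maximum number of odd cycles in graphs without smaller odd cycles.
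\newblock {\em J. Graph Theory}, 99:240--246, 2022. arXiv:1806.09953.

\bibitem{Gyo89}
E.~Gy\H ori.
\newblock On the number of $C_5$'s in a triangle-free graph.
\newblock {\em Combinatorica}, 9:101--102, 1989.

\bibitem{HHKNR13}
H.~Hatami, J.~Hladk\'y, D.~Kr\'al', S.~Norine and A.~Razborov.
\newblock On the number of pentagons in triangle-free graphs.
\newblock {\em J. Combin. Theory Ser. A}, 120:722--732, 2013.

\bibitem{KNV19}
D.~Kr\'al', S.~Norin and J.~Volec.
\newblock A bound on the inducibility of cycles.
\newblock {\em J. Combin. Theory Ser. A}, 161:359--363, 2019.

\bibitem{LP18}
B.~Lidick\'y and F.~Pfender.
\newblock Pentagons in triangle-free graphs.
\newblock {\em European J. Combin.}, 74:85--89, 2018.

\bibitem{PG75}
N.~Pippenger and M.~C. Golumbic.
\newblock The inducibility of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 19:189--203, 1975.

\bibitem{Zyk49}
A.~A. Zykov.
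\newblock On some properties of linear complexes.
\newblock {\em Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
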